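# Bethe Norms and the Domain Wall Free Energy beyond the Bulk Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the six-vertex model with domain wall boundary conditions on an $M\times M$ lattice whose row parameters are two copies of the ground state Bethe roots. Its partition function is then the squared norm of a Bethe vector. For every critical anisotropy $-1<\Delta<1$ and arbitrary bounded real column parameters, we prove an asymptotic formula for the normalized norm, with relative error $o(1)$. The formula also covers a family of twisted and excited states, and establishes for all these states the scaling form conjectured by Kotousov and Lukyanov. We then expand the domain wall free energy. It has no $M\log M$ term, its linear term is explicit, and the next term changes from a logarithm to a power of $M$ at $\Delta=1/2$.

## 1. Introduction

Domain wall boundary conditions appeared in Korepin's proof of the Gaudin formula for norms of Bethe vectors [1]. Izergin expressed their partition function as a determinant [2], and Bleher and Fokin found its asymptotics in the homogeneous critical case [3].

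Korepin and Zinn-Justin [4] observed that the partition function equals a Bethe norm, up to sign, when the row parameters are two copies of a set of Bethe roots. They obtained the free energy at order $M^2$ and proposed corrections of order $M\log M$ and $M$. Correlation functions for such parameters were studied in [5], and related determinant identities in [6].

The finer behaviour of the norm is harder to obtain. In a magnetic field the roots fill a bounded interval and are described by their density [7]. In zero field the roots still condense [8,9], but the outermost ones stay a finite distance apart, and they affect the result. A continuum limit of the norm was studied in [10]. Using numerical work and the ODE/IM correspondence, Kotousov and Lukyanov [11] (see also [12]) conjectured that the norms of low energy states behave as
$$\mathfrak N=\mathfrak N_\infty\,M^{\eta}\,e^{\mathcal A_2M^2+\mathcal A_1M}\,(1+o(1)),\tag{1.1}$$
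with a factorized amplitude. They gave $\mathcal A_1$ and $\mathcal A_2$, and proposed expressions for $\eta$ and $\mathfrak N_\infty$. We know of no earlier proof of (1.1) for general anisotropy, even for the ground state.

Here we prove (1.1) and the factorization, and compute $\eta$, for a family of states with real roots. The family contains the ground state and excitations of every level, and the chain may be inhomogeneous (Theorem 1). We then correct and extend the expansion of [4] (Theorem 2). The amplitude is given by a convergent expression in the limiting outer roots. We do not evaluate it in closed form, and we do not treat complex roots.

## 2. Inhomogeneities and Bethe states

Let $\Delta=\cos\gamma$ with $0<\gamma<\pi$, and put $\nu=\pi/\gamma$ and $\beta^2=1-1/\nu$. As in [4], the weights are
$$a(\lambda)=\sinh\gamma(\lambda+i/2),\qquad b(\lambda)=\sinh\gamma(\lambda-i/2),\qquad c=\sinh i\gamma .$$
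The $4\times4$ matrix $L(\lambda)$ has diagonal $(a,b,b,a)$ and two middle off-diagonal entries $c$. The monodromy matrix $L(\lambda-\mu_M)\cdots L(\lambda-\mu_1)$ has entries $\mathbf A,\mathbf B,\mathbf C,\mathbf D$, and the transfer matrix is $\mathbf T=\mathbf A+\mathbf D$. The domain wall partition function is
$$Z_M=\langle\downarrow|\mathbf B(\lambda_1)\cdots\mathbf B(\lambda_M)|\uparrow\rangle .$$
The $\mu_k$ always lie in a fixed real interval $[-R,R]$.

With the convention $\hat\varphi(q)=\int\varphi(\lambda)e^{iq\lambda}d\lambda$, define for $0<a<\nu$
$$K_a(\lambda)=\frac\gamma\pi\,\frac{\sin2\gamma a}{\cosh2\gamma\lambda-\cos2\gamma a},\qquad \hat K_a(q)=\frac{\sinh(\nu/2-a)q}{\sinh(\nu q/2)} .$$
Put $K=K_1$ and $\rho(\lambda)=1/(2\cosh\pi\lambda)$. Then
$$1+\hat K=\frac{2\sinh((\nu-1)q/2)\cosh(q/2)}{\sinh(\nu q/2)},\qquad (1+K)*\rho=K_{1/2},\tag{2.1}$$
where $1$ acts as the identity. Define $G$ by $\hat G=\hat K/(1+\hat K)$, and let $g=\hat G(0)=1-1/(2\beta^2)$. The functions $K$, $G$ and their derivatives decay exponentially.

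We also use
$$\ell_a(\lambda)=\log|\sinh\gamma(\lambda+ia)|^2,\qquad f=\tfrac12(\ell_1-\ell_0),\qquad f_0(\lambda)=\log|\coth(\pi\lambda/2)| .$$
The transform of $\ell_a''$ is $2\pi q\cosh((\nu/2-a)q)/\sinh(\nu q/2)$, and $\hat f_0=\pi\tanh(q/2)/q$. Comparing transforms and behaviour at infinity gives
$$f=(1+K)*f_0,\qquad (f_0*\rho)'=-2\pi\lambda\rho,\tag{2.2}$$
$$\rho*\ell_{1/2}=\tfrac12\ell_0+f_0,\qquad \rho*\ell_{(\nu-1)/2}=\tfrac12\ell_{\nu/2}.\tag{2.3}$$
In particular $\int\rho\,\ell_{1/2}=\log(2\gamma/\pi)$.

A state is labelled by two real numbers $u_\pm$ and two partitions $\alpha^\pm=(\alpha^\pm_1\ge\alpha^\pm_2\ge\dots\ge0)$, all independent of $M$. Its spin is $S=u_++u_-$, its twist is $\kappa=\beta^2(u_--u_+)$, and $n=M/2-S$ must be an integer. We assume
$$\min(1,2\beta^2)\,\big(u_\pm+\tfrac16\big)\ge2\alpha_1^\pm .\tag{2.4}$$
For empty partitions this allows every $S\ge0$ and $|\kappa|\le\beta^2(S+\frac13)$. Any two partitions are allowed once $u_\pm$ are large enough.

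The counting function of real numbers $\lambda_1<\dots<\lambda_n$ is
$$\xi(\lambda)=\sum_{k=1}^M\int_0^{\lambda-\mu_k}K_{1/2}-\sum_{j=1}^n\int_0^{\lambda-\lambda_j}K-\kappa .$$
We impose
$$\xi(\lambda_j)=j-\frac{n+1}2+d_j,\qquad d_j=\alpha^+_{n+1-j}-\alpha^-_j .\tag{2.5}$$
These are the logarithmic Bethe equations, twisted by the phase $(-1)^Me^{2\pi i\kappa}$.

Call a solution *regular* if $\xi'>0$ on $[\lambda_1,\lambda_n]$, $\xi>\xi(\lambda_n)$ on $(\lambda_n,+\infty]$, and $\xi<\xi(\lambda_1)$ on $[-\infty,\lambda_1)$. For large $M$ there is exactly one regular solution (**A.2**), and we always use it. The ground state corresponds to $u_\pm=0$ and $\alpha^\pm=\emptyset$, as we check in Section 4.

Let $\Psi=\mathbf B(\lambda_1)\cdots\mathbf B(\lambda_n)|\uparrow\rangle$. For real parameters $\mathbf B^\dagger=-\mathbf C$. The Gaudin–Korepin formula [1], valid for distinct roots and any twist, then reads
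$$\|\Psi\|^2=\mathcal N\prod_{j=1}^n\prod_{k=1}^M|a(\lambda_j-\mu_k)|^2,\qquad 
\mathcal N=\Big(\frac{2\pi\sin\gamma}{\gamma}\Big)^n\det\mathcal G\,\prod_{j\ne l}e^{f(\lambda_j-\lambda_l)} .\tag{2.6}$$
Here $\mathcal G_{jl}=\xi'(\lambda_j)\delta_{jl}+K(\lambda_j-\lambda_l)$ is the Jacobian matrix of (2.5). The number $\mathcal N$ is the squared norm when the weights are scaled to $|a|=|b|=1$.

To state the results, set
$$F(x)=\frac12\int_0^\infty\frac{\sinh(q/2)\,\sinh((\nu-1)q/2)}{q\,\sinh(\nu q/2)\,\cosh^2(q/2)}\cos(qx)\,dq,\qquad \theta=\frac1{12}-\frac{\gamma^2}{6\pi(\pi-\gamma)},$$
$$M_\pm=\sum_ke^{\pm\pi\mu_k},\qquad p_k^\pm=\frac{e^{\pm\pi\mu_k}}{M_\pm},\qquad H_\pm=-\sum_kp^\pm_k\log p^\pm_k,\qquad e_\pm=\beta^2u_\pm^2+|\alpha^\pm|-\frac1{24}.$$

**Theorem 1.** *For each $\gamma\in(0,\pi)$ there is a real function $A(u,\alpha)$, given by (3.11), such that for all labels satisfying (2.4)*
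$$\log\mathcal N=\sum_{k,l=1}^MF(\mu_k-\mu_l)+\sum_\pm\Big[\theta\log M_\pm-4e_\pm H_\pm+A(u_\pm,\alpha^\pm)\Big]+o(1)\tag{2.7}$$
*as $M\to\infty$, uniformly in $\mu\in[-R,R]^M$.*

The function $A$ does not depend on the inhomogeneities. The number $\theta$ is the exponent found in [3] for the homogeneous partition function. For $\mu=0$ we have $H_\pm=\log M_\pm=\log M$.

**Theorem 2.** *Let $M$ be even and large, and let the row parameters be two copies of the ground state roots. Then $Z_M=\|\Psi\|^2$, so (2.7) with $e_\pm=-1/24$ applies to $Z_M$ divided by the product of $|a|$ over all vertices. For $\mu=0$,*
$$\log Z_M=\Big(F(0)+\log\frac{2\gamma}\pi\Big)M^2+M\log\Big(1-\frac\gamma\pi\Big)+R_M,\tag{2.8}$$
*where, with a constant $c_\gamma>0$,*
$$R_M=\begin{cases}\Big(\dfrac12-\dfrac{\gamma^2}{3\pi(\pi-\gamma)}\Big)\log M+2A(0,\emptyset)-\dfrac\pi6\tan\dfrac{\pi^2}{2\gamma}+o(1),&\gamma>\pi/3,\\[3mm]
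\dfrac5{18}\log M+O(1),&\gamma=\pi/3,\\[3mm]
-(c_\gamma+o(1))\,M^{(\pi-3\gamma)/(\pi-\gamma)},&\gamma<\pi/3 .\end{cases}$$

The coefficient of $M^2$ agrees with [4], once the density there is given total mass one. The term $\frac M2\log M$ of [4] is absent: the diagonal of $\mathcal G$ is compensated by the missing terms $j=l$ of the double product.

## 3. Thermodynamic limit of the norm

Below, $C,c,\varepsilon$ are positive constants independent of $M$ and $\mu$. Since we work along an arbitrary sequence of choices of $\mu$, all limits are uniform in $\mu$.

Put
$$N(\lambda)=\sum_k\int_0^{\lambda-\mu_k}\rho,\qquad \rho_M=N',\qquad \Omega=\min(1,1/\rho_M),\qquad \Lambda_\pm=\frac1\pi\log M_\pm,$$
and $j^*=\min(j,n+1-j)$. Then $\rho_M(\lambda)\asymp Me^{-\pi|\lambda|}$, and each derivative of $\rho_M$ is $O(\rho_M)$.

The discreteness of the roots is recorded by the functions
$$h(\lambda)=\#\{j:\lambda_j<\lambda\}-\frac n2,\qquad u=N-h-\frac{\kappa}{2\beta^2},\qquad s=\xi-h .$$
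By (2.1), $\xi=(1+K)*N-K*h-\kappa$. Hence
$$s=(1+K)*u,\qquad K*u=G*s,\qquad \xi=N-\frac\kappa{2\beta^2}+G*s,\tag{3.1}$$
$$s(\lambda_j\mp0)=d_j\pm\tfrac12,\qquad u(\pm\infty)=\pm u_\pm,\qquad s(\pm\infty)=\pm2\beta^2u_\pm .\tag{3.2}$$
This is a real form of the nonlinear integral equation of [13,14].

The appendix shows that $u$ and $s$ are bounded and that $\xi'(\lambda_j)\asymp\rho_M(\lambda_j)\asymp j^*$ (**A.1**, **A.2**). It also bounds integrals of $s$ against smooth functions (**A.3**) and proves convergence of the outer roots (**A.4**).

Define
$$r_j=\log\frac{2\pi\sin\gamma\;\xi'(\lambda_j)}\gamma+\sum_{l\ne j}f(\lambda_j-\lambda_l)-f*\rho_M(\lambda_j),\qquad \mathcal K_{jl}=\frac{K(\lambda_j-\lambda_l)}{\sqrt{\xi'(\lambda_j)\xi'(\lambda_l)}} .$$
Then $\log\mathcal N=\sum_jf*\rho_M(\lambda_j)+\sum_jr_j+\log\det(1+\mathcal K)$. In the first sum, use $dh=\rho_Md\lambda-du$ and integrate by parts. Since $F=\rho*f*\rho$, (2.2) gives the exact formula
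$$\log\mathcal N=\sum_{k,l}F(\mu_k-\mu_l)-2\pi\int s(\lambda)\sum_k(\lambda-\mu_k)\rho(\lambda-\mu_k)\,d\lambda+\sum_jr_j+\log\det(1+\mathcal K).\tag{3.3}$$

We split each of the last three terms into a right and a left half. The reflection $(\lambda,\mu)\to(-\lambda,-\mu)$ exchanges the halves and the labels $\pm$, so only the right halves need to be computed.

Fix a smooth increasing step $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(\lambda)+\chi(-\lambda)=1$. Write $t=\lambda-\Lambda_+$ and $\chi_T(\lambda)=\chi(t+T)$. The sign $\simeq$ denotes equality up to $O(e^{-\varepsilon T})+o(1)$, where $o(1)$ refers to $M\to\infty$ at fixed $T$.

*A sum rule.* We first prove
$$E_+:=\int\chi(\lambda)\,s(\lambda)\,e^{-\pi t}\,d\lambda=e_++O(M^{-\varepsilon}).\tag{3.4}$$
This plays the role of the dilogarithm identity in [13,14]. We denote the reflected quantity by $E_-$.

Between roots $s'=\xi'$, and at $\lambda_j$ the function $s^2/2$ jumps by $-d_j$. Therefore
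$$\int\chi s\,\xi'=2\beta^4u_+^2+|\alpha^+|-\frac12\int\chi's^2=2\beta^4u_+^2+|\alpha^+|-\frac1{24}+O(M^{-1}),$$
where the last step is **A.3**(a) for $s^2-\frac1{12}$.

Now insert $\xi'=\rho_M+G'*s$, and consider
$$B[s]=\frac12\iint G'(x-y)\big(\chi(x)-\chi(y)\big)s(x)s(y)\,dx\,dy .$$
The kernel and its derivatives are $O(e^{-c(|x|+|y|)})$, so $B[s]=O(M^{-\varepsilon})$ by **A.3**(a). Also $B[1]=\frac12\int zG'(z)\,dz=-g/2$. Since $G'$ is odd,
$$\int\big(\chi(\lambda)-\chi(\lambda-y)\big)\,s\,(G'*s)\,d\lambda=B[s]-B[s(\cdot+y)] .$$
Letting $y\to\infty$ gives $\int\chi s\,(G'*s)=2g\beta^4u_+^2+O(M^{-\varepsilon})$. As $2\beta^2(1-g)=1$, we obtain $\int\chi s\rho_M=e_++O(M^{-\varepsilon})$.

On the support of $\chi$, the difference $\rho_M-e^{-\pi t}$ and its derivatives are $O(Me^{-3\pi\lambda})$. By **A.3**(a) with $m=2$, it contributes $O(1/M)$. This proves (3.4).

*The integral term.* In the right half of the integral in (3.3), replace $\rho(\lambda-\mu_k)$ by $p_k^+e^{-\pi t}$. The error is again $O(1/M)$. Since $\sum_kp_k^+(\Lambda_+-\mu_k)=H_+/\pi=O(\log M)$, this half is
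$$\simeq-2H_+E_+-2\pi\int\chi\,s\,te^{-\pi t}d\lambda\;\simeq\;-2e_+H_+-2\pi\int\chi_T\,s\,te^{-\pi t}d\lambda .\tag{3.5}$$
The last step uses (3.4) and **A.3**(a) with $m=2$.

*The terms $r_j$.* Take $\lambda$ at distance at least 3 inside the bulk interval of **A.3**, and not a root. Put $x_0=\xi(\lambda)+(n+1)/2$. By (2.2), $f*du=f_0*ds$, and $f_0'=-\pi/\sinh\pi\lambda$. So $r_j$ is the limit as $\lambda\to\lambda_j$ of
$$\log|2\sin\pi x_0|+\mathrm{p.v.}\!\int\frac{\pi\,s(y)\,dy}{\sinh\pi(\lambda-y)} .\tag{3.6}$$
Cut the integral into three parts, using $\chi(y-\lambda-2)$, $\chi(\lambda-y-2)$, and the remaining bump around $\lambda$.

In the central part use the variable $z=(\xi(y)-\xi(\lambda))/\xi'(\lambda)$. The measure multiplying $s$ becomes $-\psi(z)\,dz/z$, where $\psi(0)=1$ and $\psi$ has uniformly bounded support and derivatives. We have
$$s=-\sum_{m\ge1}\frac{\sin2\pi m(x_0+\xi'(\lambda)z)}{\pi m},\qquad \mathrm{p.v.}\!\int e^{iqz}\psi(z)\frac{dz}z=i\pi+O(q^{-2})\quad(q\ge1).$$
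With Abel summation, the central part equals $\sum_m m^{-1}\cos2\pi mx_0+O(\Omega(\lambda)^2)$. This series cancels the logarithm in (3.6).

In the right part, write $\pi/\sinh\pi(\lambda-y)=-2\pi e^{\pi(\lambda-y)}+O(e^{3\pi(\lambda-y)})$. Since $\Omega(y)\le Ce^{\pi|y-\lambda|}\Omega(\lambda)$, the remainder contributes $O(\Omega(\lambda)^2)$ by **A.3**(a).

In the main term, replace $\chi(y-\lambda-2)$ by $\chi(y)$. The cost is at most $C\int e^{\pi(\lambda-y)}\Omega(y)^2dy$, taken within distance 3 of the segment between $0$ and $\lambda$. There $\Omega(y)\asymp e^{-\pi|y-\lambda|}\Omega(\lambda)$, so the cost is also $O(\Omega(\lambda)^2)$. The left part is symmetric, and we get
$$r_j=-2\pi E_+e^{\pi(\lambda_j-\Lambda_+)}-2\pi E_-e^{-\pi(\lambda_j+\Lambda_-)}+\tilde r_j,\qquad \tilde r_j=O\big((j^*)^{-2}\big).\tag{3.7}$$

For fixed $j$, the number $r_{n+1-j}$ has a limit determined by the limiting roots of **A.4**. To see this, write the last two terms of $r_l$ as $-\int_{y\ne\lambda_l}f(\lambda_l-y)\,du(y)$. The part near $\lambda_l$ converges by **A.4**. The rest converges after integration by parts, because $u$ is bounded and $f'$ decays exponentially. In particular (3.7) also holds for the boundedly many roots excluded above.

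Next apply $dh=\rho_Md\lambda-du$ to $\varphi=(1-\chi_T)e^{\pi t}$:
$$\sum_j\varphi(\lambda_j)=\sum_kp_k^+\int\frac{(1-\chi_T)\,d\lambda}{1+e^{-2\pi(\lambda-\mu_k)}}+\int u\varphi'\;\simeq\;\frac{H_+}\pi-T .$$
The right half of $\sum_jr_j$, which we define as the left side below, therefore satisfies
$$\sum_j\chi(\lambda_j)\tilde r_j-2\pi E_+\sum_je^{\pi(\lambda_j-\Lambda_+)}\;\simeq\;-2e_+H_++2\pi e_+T+\sum_j\chi_T(\lambda_j)r_j .\tag{3.8}$$

*The determinant.* We prove a discrete analogue of Kac's theorem [15]. The measure $\varpi=\sum_j\delta_{\lambda_j}/\xi'(\lambda_j)$ has bounded mass on unit intervals. The symmetric matrix $\mathcal K$ is similar to $K(\lambda_j-\lambda_l)/\xi'(\lambda_l)$, so $\|\mathcal K\|\le C$.

We also need $1+\mathcal K\ge c$. For $\gamma\le\pi/2$ this follows from $\hat K\ge0$. For $\gamma>\pi/2$ we have $K<0$ and
$$\langle v,\mathcal Gv\rangle=\sum_{j,k}K_{1/2}(\lambda_j-\mu_k)v_j^2+\frac12\sum_{j,l}|K(\lambda_j-\lambda_l)|(v_j-v_l)^2 .$$
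By **A.1** we can cut $[\lambda_1,\lambda_n]$ into consecutive intervals of length $\asymp1$, each containing a root. Number them so that interval $0$ contains the origin. Let $n_i$ be the number of roots in interval $i$, and $V_i$ the root mean square of $v$ over them. On that interval, $n_i\asymp\rho_M\asymp\xi'(\lambda_j)$.

By the triangle inequality, $(V_i-V_{i+1})^2$ is at most the mean of $(v_j-v_l)^2$ over pairs from the two intervals. Hence
$$\langle v,\mathcal Gv\rangle\ge c\Big(n_0^2V_0^2+\sum_in_i^2(V_i-V_{i+1})^2\Big)\ge c'\sum_in_i^2V_i^2\ge c''\sum_j\xi'(\lambda_j)v_j^2 .$$
For the middle step, write $V_i-V_0$ as a sum of increments. Use $n_i\le Ce^{-c|i-i'|}n_{i'}$ for $i'$ between $0$ and $i$, and apply Young's convolution inequality.

Thus the spectrum of $\mathcal K$ and the range of $\hat K$ lie in a fixed interval $[-1+c,C]$. On it, expand the analytic function $(\log(1+x)-x)/x^2$ in Chebyshev polynomials. This gives $\log(1+x)=x+\sum_{m\ge2}P_m(x)$, where $P_m$ has degree at most $m$, has coefficients bounded by $C^m$, and satisfies $|P_m(x)|\le Ce^{-cm}x^2$.

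Put $\Phi_j=\xi'(\lambda_j)[\log(1+\mathcal K)]_{jj}$, so that $\log\det(1+\mathcal K)=\sum_j\Phi_j/\xi'(\lambda_j)$. For monomials,
$$\xi'(\lambda_j)(\mathcal K^m)_{jj}=\int K(\lambda_j-y_1)K(y_1-y_2)\cdots K(y_{m-1}-\lambda_j)\prod_{i=1}^{m-1}d\varpi(y_i).\tag{3.9}$$
The case $m=2$ and the spectral theorem show that $P_m$ contributes $O(e^{-cm})$ to $\Phi_j$. By **A.4** and dominated convergence, $\Phi_{n+1-j}$ therefore has a limit for each fixed $j$.

Now replace $\varpi$ by Lebesgue measure in (3.9), one variable $y$ at a time. At each step the integrand in $y$ and its derivative are bounded by $C^me^{-\gamma|y-\lambda_j|}$. By **A.3**(b,c), (3.9) equals $\frac1{2\pi}\int\hat K^m+O(C^m(j^*)^{-\varepsilon})$. Truncating the series at a small multiple of $\log j^*$ gives, with a smaller $\varepsilon$,
$$\Phi_j=\frac1{2\pi}\int\log(1+\hat K)\,dq+O\big((j^*)^{-\varepsilon}\big)=\pi\theta+O\big((j^*)^{-\varepsilon}\big).$$
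The integral is evaluated from $1+\hat K=(1-e^{-(\nu-1)|q|})(1+e^{-|q|})/(1-e^{-\nu|q|})$. Applying **A.3**(b) to $\chi-\chi_T$, we conclude that
$$\sum_j\frac{\chi(\lambda_j)\Phi_j}{\xi'(\lambda_j)}\;\simeq\;\theta\log M_+-\pi\theta T+\sum_j\frac{\chi_T(\lambda_j)\Phi_j}{\xi'(\lambda_j)} .\tag{3.10}$$

*Conclusion.* Let $t_j$, $X$ and $\sigma$ be as in **A.4**, and let $r_j^\infty$, $\Phi_j^\infty$ be the limits of $r_{n+1-j}$, $\Phi_{n+1-j}$. Add the three right halves (3.5), (3.8), (3.10), and subtract $\theta\log M_+-4e_+H_+$. The result does not depend on $T$, and it is $\simeq$ the expression in braces in
$$A(u_+,\alpha^+)=\lim_{T\to\infty}\Big\{\sum_j\chi(t_j+T)\Big(r_j^\infty+\frac{\Phi_j^\infty}{X'(t_j)}\Big)-2\pi\!\int\!\chi(t+T)\,\sigma(t)\,te^{-\pi t}dt+\pi(2e_+-\theta)T\Big\}.\tag{3.11}$$
That expression does not depend on $M$. Hence the limits in $T$ and in $M$ both exist and are equal. By **A.4** their value depends only on $\gamma,u_+,\alpha^+$. This proves Theorem 1.

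Let us translate the result to the normalization of [11]. There $\mu=0$, and the Jacobian is taken with respect to the momenta $2\pi\int_0^{\lambda_j}K_{1/2}$. This gives
$$\mathfrak N=\mathcal N\,(\sin\gamma)^{-2n}\prod_je^{\ell_{1/2}(\lambda_j)},\qquad \sum_j\ell_{1/2}(\lambda_j)=M\log\frac{2\gamma}\pi-\int\ell_{1/2}\,du .$$
The right half of the last term is
$$-\int\chi\ell_{1/2}\,du=-u_+\int\ell_{1/2}(\lambda)\chi'(t)\,d\lambda+\int\big(u-u_+\chi(t)\big)(\chi\ell_{1/2})'\,d\lambda .$$
The first integral on the right is $2\gamma\Lambda_+-2\log2+o(1)$. The second has a limit depending only on $\gamma,u_+,\alpha^+$. Indeed, its part with $t<-T$ is $O(e^{-\varepsilon T})$ by $u=s-G*s$ and **A.3**(a,c). The rest converges by **A.4**, since $u-u_+=O(e^{-\pi t})$ beyond the last root.

So (1.1) holds for all states satisfying (2.4), with
$$\mathcal A_2=F(0),\qquad \mathcal A_1=\log\frac{2\gamma}{\pi\sin\gamma},\qquad \eta=2\theta-4(e_++e_-)-\frac{2\gamma}\pi S .$$
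The amplitude $\mathfrak N_\infty$ is the product of the values of one positive function at $(u_+,\alpha^+)$ and $(u_-,\alpha^-)$. The coefficients $\mathcal A_1,\mathcal A_2$ are those given in [11].

## 4. Free energy

Let $M$ be even, $u_\pm=0$ and $\alpha^\pm=\emptyset$. Let $\mathbf R$ be the operator reversing all spins. As in [4], $\mathbf R\mathbf B\mathbf R=\mathbf C$, which gives $Z_M=(-1)^n\Psi^\dagger\mathbf R\Psi$. By (2.6) and **A.2**, $\Psi\neq0$. We determine $\mathbf R\Psi$ by the continuity argument of [16].

For $\mu=0$, $\Psi$ is an eigenvector of $\sum_k(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\Delta\sigma^z_k\sigma^z_{k+1})$, which is an affine function of $\mathbf T(i/2)^{-1}\mathbf T'(i/2)$. Conjugate this Hamiltonian by $\prod_{k\text{ even}}\sigma^z_k$ and apply the Perron–Frobenius theorem. Its lowest eigenvalue in the sector $n=M/2$ is simple, and the eigenvector has $\mathbf R=(-1)^n$.

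At $\gamma=\pi/2$, the solution of (2.5) fills the free fermion modes of negative energy, so $\Psi$ is this ground state. By continuity it remains so for all $\gamma$. For small $\mu$, the eigenvalue of $\mathbf T(i/2)^{-1}\mathbf T'(i/2)$ on $\Psi$ is still simple in the sector, and this operator commutes with $\mathbf R$. So $\mathbf R\Psi=(-1)^n\Psi$ for small $\mu$, and by analyticity for all $\mu$. This proves $Z_M=\|\Psi\|^2$.

Now set $\mu=0$ and $\Lambda=\frac1\pi\log M$. By uniqueness the roots are symmetric, so $s$ is odd. Define
$$Y_a(x)=\sum_j\ell_a(x-\lambda_j)-M\,\rho*\ell_a(x)=\int W_a(y-x)s(y)\,dy,\qquad W_a=\ell_a'-G*\ell_a' .$$
By (2.6),
$$\log Z_M=\log\mathcal N+M^2\log\frac{2\gamma}\pi+M\,Y_{1/2}(0).\tag{4.1}$$
It remains to expand $Y_{1/2}(0)$. We write $*$ for the index $a=(\nu-1)/2$, and put $\delta=2/(\nu-1)$. Thus $\delta>1$ exactly when $\gamma>\pi/3$.

The transforms of $W_*'$ and $W_{1/2}'$ are $\pi q/\sinh(q/\delta)$ and $\pi q\coth(q/\delta)/\cosh(q/2)$. Hence $W_*(x)=\frac{\pi\delta}2\tanh\frac{\pi\delta x}2$. The poles nearest to the real axis give, as $x\to+\infty$,
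$$W_{1/2}-W_*=\begin{cases}2\pi\tan(\pi\nu/2)\,e^{-\pi x}+O(e^{-(\pi+\varepsilon)x}),&\delta>1,\\ 2\pi x\,e^{-\pi x}+O(e^{-\pi x}),&\delta=1,\\ \pi\delta\big(1+1/\cos\frac{\pi\delta}2\big)e^{-\pi\delta x}+O(e^{-(\pi\delta+\varepsilon)x}),&\delta<1.\end{cases}\tag{4.2}$$
These expansions may be differentiated.

By **A.1**, $u$ and hence $s$ are $O(e^{-c(|\lambda|-\Lambda)})$ for $|\lambda|>\Lambda$. Together with **A.3**(a), this shows that $Y_*$ and $Y_{1/2}$ are bounded uniformly in $x$ and $M$.

Taking $m>a$ in **A.3**(a) gives $\int\varphi s=O(M^{-a})$ whenever $\varphi$ and its derivatives are $O(e^{-\pi a|x|})$. Suppose moreover that $\varphi$ is odd and equals $e^{-\pi ax}$ at $+\infty$ up to exponentially smaller terms. Then **A.4** gives
$$M^a\int\varphi s\longrightarrow2I_a,\qquad I_a=\lim_{T\to\infty}\int\chi(t+T)\sigma(t)e^{-\pi at}dt .\tag{4.3}$$
By (3.4), $I_1=-1/24$.

The limit of $Y_*(0)$ comes from an exact identity. Consider the $i\nu$-periodic function
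$$\omega(\lambda)=\frac{\sinh^M\gamma\lambda}{\prod_ja(\lambda-\lambda_j)\,b(\lambda-\lambda_j)},$$
whose partial fraction expansion was used in [17]. It tends to 1 as $\operatorname{Re}\lambda\to\pm\infty$. The Bethe equations say that its residues at $\lambda_j\pm i/2$ are opposite. So $\omega-1$ is a linear combination of the functions $K_{1/2}(\lambda-\lambda_j)$.

By (2.3), for real $x$,
$$\omega_0(x):=\omega(x)=|\tanh(\pi x/2)|^Me^{-Y_{1/2}(x)},\qquad \omega_*(x):=\omega(x+i\nu/2)=e^{-Y_*(x)} .$$
Since $K_{1/2}(x+i\nu/2)=-K_{(\nu-1)/2}(x)$, we obtain
$$\sinh\frac{(\nu-1)q}2\;\widehat{(\omega_*-1)}+\sinh\frac q2\;\widehat{(\omega_0-1)}=0 .\tag{4.4}$$

Multiply (4.4) by $2e^{-q^2}/q$ and integrate. The result is
$$\int\varphi_1\omega_*+\int\varphi_2\omega_0=\nu,$$
where $\varphi_1,\varphi_2$ have Gaussian decay and integrals $\nu-1$ and $1$. The second integral is smaller than any power of $M$, because $\omega_0\le C\exp(-cMe^{-\pi|x|})$. The formula for $W_*$ gives $Y_*(x)-Y_*(0)=O(e^{C|x|}M^{-\delta})$. Therefore
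$$Y_*(0)=\log\beta^2+O(M^{-\delta}).\tag{4.5}$$

For $\delta>1$, (4.2), (4.3) and (4.5) give
$$MY_{1/2}(0)=M\log\beta^2-\frac\pi6\tan\frac{\pi\nu}2+o(1).$$
For $\delta=1$, write $x=\Lambda+t$ in (4.2) and use (3.4). This gives
$$MY_{1/2}(0)=M\log\beta^2+4\pi\Lambda E_++O(1)=M\log\beta^2-\tfrac16\log M+O(1).$$

For $\delta<1$, put $J=-2\pi\delta I_\delta$. Since $s$ is odd, only the odd part of $y\mapsto W_*(y-x)$ contributes to $Y_*(x)$. So (4.3) gives, at fixed $x$,
$$Y_*(x)-Y_*(0)=M^{-\delta}\big(J(\cosh\pi\delta x-1)+o(1)\big).\tag{4.6}$$

On the other hand, (4.4) can now be solved as $\omega_*=\beta^{-2}-\tilde K*\omega_0$, where $\tilde K$ has transform $\sinh(q/2)/\sinh((\nu-1)q/2)$. This kernel is $K_{(\nu-2)/2}$ for the anisotropy $\pi/(\nu-1)$. It is positive and asymptotic to a positive multiple of $e^{-\pi\delta|x|}$. Since $\omega_0$ is even and $\omega_0\asymp|\tanh(\pi x/2)|^M$, it follows that
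$$Y_*(x)=\log\beta^2+D_M\big(\cosh\pi\delta x+o(1)\big),\qquad 0<D_M\asymp M^{-\delta}.$$
Comparison with (4.6) shows that $M^\delta D_M\to J$, so $J>0$. Then (4.2) and (4.3) give
$$Y_{1/2}(0)=\log\beta^2-(c_\gamma+o(1))M^{-\delta},\qquad c_\gamma=\frac J{\cos(\pi\delta/2)}>0 .$$

Finally, Theorem 1 gives $\log\mathcal N=F(0)M^2+(2\theta+\frac13)\log M+2A(0,\emptyset)+o(1)$. Substituting in (4.1) proves the three cases of Theorem 2.

## Appendix A. Properties of the Bethe roots

Put $\tau(\lambda)=\int_\lambda^\infty\rho_M$. Then
$$u(\lambda)=u_+-\tau(\lambda)+\#\{j:\lambda_j>\lambda\}$$
away from the roots. If $\gamma$ moves from its given value to $\pi/2$ with the labels fixed, (2.4) is preserved. The estimates used below to prove existence are uniform along this segment.

*Bounds.* Consider any ordered real solution of (2.5). The function $u$ increases between roots, so $\|u\|_\infty$ is approached at a root or at $\pm\infty$. At a root, (3.1) and (3.2) give
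$$|u|\le\max_j|d_j|+\tfrac12+\|K\|_1\|u\|_\infty .$$
Since $\|K\|_1=|1-2/\nu|<1$, $u$ is uniformly bounded. Every interval therefore contains $\int\rho_M+O(1)$ roots, and boundedly many roots exceed $\Lambda_+$.

Suppose that $\lambda_n-\Lambda_+$ is unbounded. Then along a subsequence, for some fixed $r\ge1$, the $r$ highest roots move infinitely far from $\Lambda_+$ and from the other roots. On the half-line starting in the middle of this gap,
$$u=u_++\frac r2-\frac12\sum_{l>n-r}\operatorname{sgn}(\lambda-\lambda_l)+o(1).$$
Average $s=(1+K)*u$ over the two sides of each of these roots, and sum over them. The odd terms cancel, leaving
$$r\beta^2(2u_++r)+o(1)=\alpha_1^++\dots+\alpha_r^+\le r\alpha_1^+ .$$
This contradicts (2.4), which implies $\beta^2(2u_++1)\ge2\alpha_1^++\frac23\beta^2$. The left end is treated by reflection. Since also $\tau(\lambda_{n+1-j})=j+O(1)$, we have shown:

**A.1.** *For every ordered real solution of (2.5), the functions $u$, $s$ and each derivative of $\xi-N$ are uniformly bounded. The roots lie in $[-\Lambda_--C,\Lambda_++C]$, their gaps are bounded, and $\rho_M(\lambda_j)\asymp j^*$.*

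*Existence.* We continue the solution from $\gamma=\pi/2$, in the spirit of [16,9]. At that point the equations decouple, and by (2.4) they have exactly one solution. Regularity is an open condition.

At a regular solution $\mathcal G$ is positive definite. For $\gamma\le\pi/2$ this follows from $\hat K\ge0$, and for $\gamma>\pi/2$ from strict diagonal dominance. So the implicit function theorem applies. By **A.1**, it remains to show that a limit of regular solutions is regular.

For $\gamma\ge\pi/2$ we have $K\le0$, so $\xi'>0$ everywhere. Moreover $\xi'(\lambda_j)\ge|K(0)|>0$ if $\gamma>\pi/2$, and $\xi'=\rho_M$ if $\gamma=\pi/2$.

For $\gamma<\pi/2$, $G$ is the convolution of $\rho$ with the kernel $K_{1/2}$ of anisotropy $\pi/(\nu-1)$. Both are positive, even and decreasing on $(0,\infty)$, so $G$ is too. Also $0<g<\frac12$, and $\hat G\le1/(1+e^{|q|})$ gives $G(0)\le(\log2)/\pi<0.221$.

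A limit of regular solutions satisfies the defining inequalities weakly. By (3.2), for large $M$,
$$s\ge-\tfrac12\ \text{ on }[0,\infty),\qquad s\le\alpha_1^++\tfrac12\ \text{ on }(-\infty,\lambda_n).$$
For $\lambda>\lambda_n$ we have $s=u+G*s\le u_++g\sup s$. Hence $\sup s\le\max(\alpha_1^++\frac12,2u_+)$. Put $w=u_++\frac14-\alpha_1^+$. Condition (2.4) gives $w\ge\alpha_1^++\frac1{12}$, and therefore $\sup s+\frac12\le12w$.

Take any $\lambda\ge\Lambda_+/2$ with $\xi(\lambda)\le\xi(\lambda_n)$. Since $\xi=n/2+u_+-\tau+G*s$ and $G*s(\lambda)\ge-\frac14-o(1)$, we get $\tau(\lambda)\ge w-o(1)$. In this region $\rho_M=\pi\tau\,(1+o(1))$. Splitting $G'*s$ according to the sign of $G'$ gives
$$\xi'(\lambda)\ge\rho_M(\lambda)-G(0)\big(\sup s+\tfrac12\big)\ge(\pi-12\cdot0.221)\,w-o(1)\ge c .$$
The left end is symmetric, and between $-\Lambda_-/2$ and $\Lambda_+/2$ the derivative $\xi'=\rho_M+O(1)$ is large. Thus $\xi'\ge c$ on $[\lambda_1,\lambda_n]$.

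The function $\xi$ cannot return to the value $\xi(\lambda_n)$ beyond $\lambda_n$, because such a point would be a minimum with $\xi'\ge c$. Finally, $\xi(+\infty)-\xi(\lambda_n)=2\beta^2u_++\frac12-\alpha_1^+>0$. So the limit is regular.

The regular solutions therefore form a finite covering of the convex set of parameters $(\gamma,\mu)$. It has one sheet over $\gamma=\pi/2$, hence one sheet everywhere. This gives:

**A.2.** *For large $M$ there is exactly one regular solution. It depends analytically on $(\gamma,\mu)$, its matrix $\mathcal G$ is positive definite, and $\xi'(\lambda_j)\asymp j^*$.*

*Oscillation.* Call $|\lambda|\le\frac1\pi\log M-C_1$ the bulk interval, with $C_1$ a large constant. On it $\xi'\asymp\rho_M$, and the higher derivatives of $\xi$ are $O(\rho_M)$. Moreover $s+\frac12$ is the fractional part of $\xi+(n+1)/2$ there. So $s$ and $s^2-\frac1{12}$ are periodic functions of $\xi$ with mean zero.

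Split a smooth function $\varphi$ into a part supported in the bulk and a part supported where $\Omega\asymp1$. For the first part, integrate by parts $m$ times using periodic primitives; each step gains a factor $1/\xi'$. The second part is bounded directly. This gives (a) below.

For (b), the bulk part satisfies $\sum_j\varphi(\lambda_j)/\xi'(\lambda_j)-\int\varphi=\int s\,(\varphi/\xi')'$. The other part involves boundedly many roots, at each of which $|\varphi|$ is bounded by the integral of $|\varphi|+|\varphi'|$ over a unit interval.

The first bound in (c) follows from $\Omega(y)\le\Omega(y)^\varepsilon\le Ce^{\pi\varepsilon|y-\lambda|}\Omega(\lambda)^\varepsilon$. The second then follows from (a).

**A.3.** *For smooth $\varphi$ and every $m\ge1$:*

*(a) $\big|\int s\varphi\big|+\big|\int(s^2-\frac1{12})\varphi\big|\le C_m\int\Omega^m\sum_{i\le m}|\varphi^{(i)}|$.*

*(b) $\big|\sum_j\varphi(\lambda_j)/\xi'(\lambda_j)-\int\varphi\big|\le C\int\Omega\,(|\varphi|+|\varphi'|)$.*

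*(c) For each $c>0$ there is $\varepsilon>0$ with $\int e^{-c|y-\lambda|}\Omega(y)\,dy\le C\,\Omega(\lambda)^\varepsilon$. In particular $|G*s|\le C\,\Omega^\varepsilon$.*

*The outer roots.* By **A.1**, $\lambda_{n+1-j}-\Lambda_+$ is bounded for each $j$. Take a subsequence along which all these numbers converge, to limits $t_j$, and put $m(t)=\#\{j:t_j>t\}$. Then $u(\Lambda_++t)$ converges boundedly and almost everywhere to
$$U(t)=u_+-e^{-\pi t}/\pi+m(t).$$
Hence $\xi(\Lambda_++t)-n/2$ converges locally uniformly, with its derivatives, to
$$X(t)=u_+-e^{-\pi t}/\pi+K*U(t),\qquad\text{and}\qquad X(t_j)=\tfrac12-j+\alpha_j^+ .$$
In particular the $t_j$ are distinct. By **A.3**(c), $e^{-\pi t_j}/\pi=j-\frac12+u_++O(j^{-\varepsilon})$.

Let $\tilde t_j$ be a second such limit with the same $\gamma,u_+,\alpha^+$. The inhomogeneities and the labels of the other end may differ. Then $t_j-\tilde t_j=O(j^{-1-\varepsilon})$. So $v=m-\tilde m$ is bounded and integrable, and $X-\tilde X=K*v$. We show that $v=0$.

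For $\gamma=\pi/2$ this is immediate, since $X=\tilde X$ is strictly increasing.

Let $\gamma<\pi/2$. If $v(t)>0$, then $\tilde t_j\le t<t_j$ for some $j$, and regularity gives $X(t)\le X(t_j)=\tilde X(\tilde t_j)\le\tilde X(t)$. The case $v(t)<0$ is symmetric. So $v\cdot(K*v)\le0$ everywhere. But $\int v\,(K*v)=\frac1{2\pi}\int\hat K|\hat v|^2$ with $\hat K>0$, so $v=0$.

Let $\gamma>\pi/2$. We use a maximum principle; for related uniqueness results see [18,19]. Here $K$ decays faster than $e^{-\pi|t|}$ and $1+\hat K(\pm i\pi)=0$, so $X=2\beta^2u_++K*m$.

If the two sequences differ, we may assume that $D=\max_j(t_j-\tilde t_j)$ is positive and attained at $j_0$. The function $\tilde m(\cdot-D)-m$ is nonnegative. It is not zero, because $t_j-\tilde t_j\to0$. Yet its convolution with the strictly negative kernel $K$ vanishes at $t_{j_0}$, since $X(t_{j_0})=\tilde X(\tilde t_{j_0})$. This is a contradiction, and we have proved:

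**A.4.** *For each $j$, $\lambda_{n+1-j}-\Lambda_+$ converges to a number $t_j$ depending only on $\gamma,u_+,\alpha^+$. The functions $u(\Lambda_++t)$ and $s(\Lambda_++t)$ converge boundedly and almost everywhere to $U$ and $\sigma=(1+K)*U$. Moreover $\xi'(\lambda_{n+1-j})\to X'(t_j)>0$.*

## References

[1] V.E. Korepin, *Commun. Math. Phys.* 86 (1982), 391.

[2] A.G. Izergin, *Sov. Phys. Dokl.* 32 (1987), 878.

[3] P. Bleher and V. Fokin, *Commun. Math. Phys.* 268 (2006), 223.

[4] V. Korepin and P. Zinn-Justin, arXiv:nlin/0008030.

[5] J. de Gier and V. Korepin, arXiv:math-ph/0101036.

[6] I. Kostov and Y. Matsuo, arXiv:1207.2562.

[7] N. Kitanine, K.K. Kozlowski, J.M. Maillet, N.A. Slavnov and V. Terras, arXiv:0903.2916.

[8] K.K. Kozlowski, arXiv:1508.05741.

[9] H. Duminil-Copin, K.K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, arXiv:2012.11675.

[10] Á. Hegedűs, arXiv:1805.02897.

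[11] G.A. Kotousov and S.L. Lukyanov, arXiv:1906.07081.

[12] V.V. Bazhanov, G.A. Kotousov, S.M. Koval and S.L. Lukyanov, *Nucl. Phys.* B 965 (2021), 115337.

[13] A. Klümper, M.T. Batchelor and P.A. Pearce, *J. Phys.* A 24 (1991), 3111.

[14] C. Destri and H.J. de Vega, *Nucl. Phys.* B 438 (1995), 413.

[15] M. Kac, *Duke Math. J.* 21 (1954), 501.

[16] C.N. Yang and C.P. Yang, *Phys. Rev.* 150 (1966), 321.

[17] G.P. Pronko and Yu.G. Stroganov, *J. Phys.* A 32 (1999), 2333.

[18] A. Avila, *Commun. Math. Phys.* 249 (2004), 305.

[19] R. Conti and D. Masoero, arXiv:2112.14625.
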